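\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Eliminating higher-multiplicity intersections\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the metastable dimension range, $r$-tuple intersections of a map to a ball can be removed as soon as the evident homotopy obstruction vanishes.
This result of Mabillard--Wagner and Skopenkov was obtained by an $r$-fold version of the {\it Whitney trick}.
We give a short elementary proof, which adapts the {\it removal of singularities} of Gromov and Eliashberg.
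It consists of a count of parameters and a partition of unity.
It needs no connectedness or parallelizability assumptions, and for $r\ge3$ it improves the dimension inequality by one.
The same argument yields the following.

{\bf Theorem.} {\it Let $K$ be a finite $k$-dimensional complex.
Suppose that $rd\ge(r+1)k+3$, or that $r\ge3$ and $rd\ge(r+1)k+2$.
If the $r$-fold deleted product of $K$ maps equivariantly to the complement of the diagonal in $(\R^d)^r$, then there is a continuous map $K\to\R^d$ under which no $r$ pairwise disjoint simplices have a common image point.}
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{s:mr}

The aim of this paper is a direct proof of the Metastable Local Disjunction Theorem \cite[Theorem 1.3]{Sk17}.
The proof also gives the main application of that theorem, the Metastable Mabillard--Wagner Theorem \cite[Theorem 1.4]{Sk17}.

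All maps are continuous.
Manifolds are compact and smooth, and may have boundary.
Throughout, $r\ge2$ and $d\ge1$ are integers, and
$$c_r:=3\quad\text{for }r=2,\qquad c_r:=2\quad\text{for }r\ge3.$$
Our model of the $d$-ball is the cube $B^d:=[-1,1]^d$.
The statements of this section do not change if the cube is replaced by the homeomorphic round ball.
A map $f:M\to B^d$ of a manifold is {\bf proper} if $f^{-1}\partial B^d=\partial M$.

We regard $\R^{d\times r}:=(\R^d)^r$ and $B^{d\times r}:=(B^d)^r$ as sets of matrices with $r$ columns.
The {\bf diagonal} $\delta_r$ consists of the matrices whose columns are all equal.
For a map $f$ put $f^r(x_1,\ldots,x_r):=(fx_1,\ldots,fx_r)$.
For manifolds $N_1,\ldots,N_r$ of dimensions $n_1,\ldots,n_r$ put
$$N:=N_1\sqcup\ldots\sqcup N_r,\qquad N^\times:=N_1\times\ldots\times N_r,\qquad n:=n_1+\ldots+n_r.$$
If $f:N\to B^d$ is proper and $f\partial N_1\cap\ldots\cap f\partial N_r=\emptyset$, then $f^r\partial N^\times$ misses $\delta_r$.

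\begin{Theorem}[Metastable Local Disjunction]\label{t:ld}
Suppose that $rd\ge n+n_i+c_r$ for every $i$.
Take a proper map $f:N\to B^d$ with $f\partial N_1\cap\ldots\cap f\partial N_r=\emptyset$.
Then $f|_{\partial N}$ has an extension $\overline f:N\to B^d$ with
$$\overline fN_1\cap\ldots\cap\overline fN_r=\emptyset$$
if and only if $f^r:\partial N^\times\to B^{d\times r}-\delta_r$ has an extension to $N^\times$.
In this case $\overline f$ can be chosen to be proper.
\end{Theorem}

\begin{proof}[Proof of the `only if' part (as in \cite{Sk17})]
For $0\le t<1$ the map $f_t:=(1-t)f+t\overline f$ is proper and equals $f$ on $\partial N$.
So $f_t^r$, $t\in[0,1]$, is a homotopy of maps $\partial N^\times\to B^{d\times r}-\delta_r$.
Its last map extends to $N^\times$.
By the homotopy extension property, so does its first map.
\end{proof}

By a {\bf complex} we mean a subcomplex of a simplex in some $\R^m$.
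The {\bf deleted product} $K^{\times r}_\Delta\subset K^r$ of a complex $K$ is the union of all products $\sigma_1\times\ldots\times\sigma_r$ of pairwise disjoint simplices of $K$.
These products are its {\it cells}.
A map $f:K\to\R^d$ is an {\bf almost $r$-embedding} if $f^rK^{\times r}_\Delta$ misses $\delta_r$.
The symmetric group $\Sigma_r$ permutes the factors of $K^r$ and the columns of matrices; `equivariant' refers to these actions.

\begin{Theorem}[Metastable Mabillard--Wagner Theorem]\label{t:mw}
Let $K$ be a complex of dimension at most $k$, where $rd\ge(r+1)k+c_r$.
Then $K$ has an almost $r$-embedding in $\R^d$ if and only if $K^{\times r}_\Delta$ has an equivariant map to $\R^{d\times r}-\delta_r$.
\end{Theorem}

Here the `only if' part holds because $f^r$ is equivariant.
Both `if' parts are special cases of Proposition \ref{p:main} below.
The proofs do not rely on the remarks.

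\begin{Remark}[earlier work]\label{r:hist}
(a) The case $r=2$ goes back to Haefliger \cite{Ha63} and Weber \cite{We67}.
Sharper forms of Theorem \ref{t:ld} are known in this case, see \cite[Theorem 1.2 and Remark 2.1]{Sk17}.
For $r\ge3$, {\it isolated} $r$-tuple points were eliminated in codimension at least 3 by Mabillard and Wagner \cite{MW15}, and independently for $r=3$ by Melikhov \cite{Me22}.
Codimension 2 was treated in \cite{AMSW}, and for simplices of unequal dimensions in \cite[Theorem 1.6.b]{BFS}.
For the connection with the topological Tverberg conjecture see the survey \cite{Sk16}.

(b) The closest works are \cite{MW16} and \cite{Sk17}, which allow $r$-tuple intersections of positive dimension and have 3 in place of $c_r$.
Theorem \ref{t:mw} and a local statement for disks appeared in \cite{MW16}, with an argument using surgery and block bundles.
Skopenkov \cite{Sk17} criticized that argument and gave another one.
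He proved Theorem \ref{t:ld} for stably parallelizable $(n-(r-1)d+1)$-connected manifolds, by induction on $r$.
The base is a version of Weber's theorem.
The step uses Smale--Hirsch theory, surgery of intersections and the Pontryagin--Thom construction.
He then deduced Theorem \ref{t:mw} with the help of a realization theorem and engulfing.

(c) It was suggested in \cite[Remark 4.3.d]{Sk17} that connectedness and parallelizability are superfluous for local disjunction, and that polyhedra could replace manifolds.
Theorem \ref{t:ld} and Proposition \ref{p:main} confirm this.
The constant $c_r=2$ appears to be new for intersections of positive dimension.
For $r\ge3$ it cannot be lowered in Theorem \ref{t:ld}, by the example with $d=r$ and $n_i=r-1$ in \cite[Theorem 1.10]{AMSW}.
The constant $c_2=3$ cannot be lowered in Theorem \ref{t:mw}, by the example with $k=2$ and $d=4$ in \cite{FKT}, \cite[Theorem 1.6 and Proposition 1.7]{AMSW}.
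\end{Remark}

\begin{Remark}[the method and its origin]\label{r:method}
(a) Here is the idea, with the boundary ignored.
We have a matrix $\psi(x)\notin\delta_r$ depending on $x=(x_1,\ldots,x_r)\in N^\times$.
We want its $i$-th column to depend on $x_i$ alone, and we achieve this entry by entry.
Take an entry of the first column.
Changing it can bring $\psi(x)$ to $\delta_r$ only if the columns of $\psi(x)$ already agree except for this entry.
In our dimension range the set of such $x$ generically projects {\it injectively} to $N_1$.
Hence on this set the entry is already a function of $x_1$.
Extend this function to $N_1$ and take the extension as the new entry.

(b) Replacing `formal' coordinates by genuine ones in this way is the method of {\it removal of singularities} due to Gromov and Eliashberg \cite{GE71}, \cite[\S2.1]{Gr86}; see \cite{AG24} for an introduction.
They used it to reprove Haefliger's embedding theorem, see the account by Sz\H ucs \cite{Sz82}.
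So the idea in (a) is theirs.
We know of no earlier application of it to the theorems above with $r\ge3$.

What is added here is the following.
We change an entry only over the open star of one vertex; this lets us keep $\Sigma_r$-equivariance while altering a single entry of each matrix, rather than a whole row.
We work in the cube, so that a change of one coordinate respects the boundary condition.
Finally, we make the count of parameters in \S\ref{s:gp}, which produces the constant $c_r$.

(c) No result of the papers cited in this section is used in the proof, not even for $r=2$.
We use only textbook facts: triangulability of smooth manifolds, the Tietze extension theorem, Lagrange interpolation, and the fact that a locally Lipschitz image in $\R^b$ of a subset of $\R^a$ has measure zero when $a<b$.
\end{Remark}

\section{Proof of the Metastable Local Disjunction and Mabillard--Wagner Theorems}\label{s:proof}

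In the rest of the paper

$\bullet$ $K\subset\R^m$ is a complex of dimension at most $k$, and $A\subset K$ is a closed subset, possibly empty;

$\bullet$ $f:K\to B^d$ is a map such that $fA\subset\partial B^d$;

$\bullet$ $E$ is a $\Sigma_r$-invariant union of cells of $K^{\times r}_\Delta$, of dimension at most $n$;

$\bullet$ $rd\ge n+k+c_r$.

A {\bf formal map} is an equivariant map $\psi=(\psi_1,\ldots,\psi_r):E\to B^{d\times r}-\delta_r$ such that
$$\psi_i(x)=fx_i\quad\text{whenever}\quad x_i\in A.$$

\begin{Proposition}\label{p:main}
If a formal map exists, then there is a map $\overline f:K\to B^d$ such that
$$\overline f=f\text{ on }A,\qquad \overline f(K-A)\subset\Int B^d\qquad\text{and}\qquad \overline f^rE\cap\delta_r=\emptyset.$$
\end{Proposition}

\begin{proof}[Proof of the `if' part of Theorem \ref{t:ld} assuming Proposition \ref{p:main}]
Let $K$ be a triangulation of $N$.
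Put $A:=\partial N$ and $k:=\max n_i$.
Let $E$ be the union of the $r!$ pairwise disjoint sets obtained from $N^\times$ by permuting the factors.
The given map $N^\times\to B^{d\times r}-\delta_r$ has a unique equivariant extension to $E$.
If $x\in N^\times$ and $x_i\in A$, then $x\in\partial N^\times$, where the given map equals $f^r$.
So the extension is a formal map, and the proposition gives the required proper map.
\end{proof}

\begin{proof}[Proof of the `if' part of Theorem \ref{t:mw} assuming Proposition \ref{p:main}]
Take $A:=\emptyset$, $f:=0$, $E:=K^{\times r}_\Delta$ and $n:=rk$.
A small positive multiple of the given equivariant map is a formal map.
\end{proof}

Put $E^\circ:=E\cap(K-A)^r$.
A map defined on $K$ (respectively, on $E$) is {\bf tame} if it is locally Lipschitz on $K-A$ (respectively, on $E^\circ$).
Tameness is needed only for counting parameters.
For a closed subset $Y$ of a metric space put $\rho_Y(x):=\min\{1,\dist(x,Y)\}$, with $\rho_\emptyset:=1$.

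The letter $e$ denotes a vector of the standard basis of $\R^d$, so that $e\cdot y$ is a coordinate of $y\in\R^d$.
A point $x\in E$ is {\bf $e$-critical} for a map $\varphi:E\to\R^{d\times r}$ if
\begin{equation}\label{e:crit}
\varphi_2(x)=\ldots=\varphi_r(x)=\varphi_1(x)+te\quad\text{for some }t\in\R.
\end{equation}
The $e$-critical points form a compact set.
A formal map $\varphi$ is {\bf $e$-generic} if

(G1) $\varphi_i(x)\in\Int B^d$ whenever $x_i\notin A$, and

(G2) any two $e$-critical points $x,x'\in E^\circ$ with $x_1=x_1'$ are permutations of each other.

\begin{Lemma}[General Position]\label{l:gp}
For any tame formal map $\psi$ and any $e$ there are maps $\lambda:K\to[0,1]$ and $g:K\to B^d$ such that the formula
\begin{equation}\label{e:mix}
\varphi_i(x):=(1-\lambda(x_i))\,\psi_i(x)+\lambda(x_i)\,g(x_i)
\end{equation}
defines a tame $e$-generic formal map.
\end{Lemma}

This lemma is proved in \S\ref{s:gp}.
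It is the only place where the dimension inequality is used.

\begin{Lemma}[Selection]\label{l:sel}
Let $f$ be tame, and let $\varphi$ be an $e$-generic formal map.
Then there is a tame map $h:K\to[-1,1]$ such that $h=e\cdot f$ on $A$, and for every $e$-critical point $x\in E$
\begin{equation}\label{e:side}
\bigl(h(x_1)-e\cdot\varphi_2(x)\bigr)\,\bigl(e\cdot\varphi_1(x)-e\cdot\varphi_2(x)\bigr)>0.
\end{equation}
\end{Lemma}

\begin{proof}
For each $p\in K$ define a tame map $h_p:K\to[-1,1]$ as follows.

$\bullet$ If $p\in A$, let $h_p:=e\cdot f$.

$\bullet$ If $p=y_1$ for some $e$-critical $y\in E^\circ$, let $h_p$ be the constant $e\cdot\varphi_1(y)$.
By (G2) and equivariance, this constant does not depend on $y$.

$\bullet$ Otherwise let $h_p:=0$.

We claim that $h_p$ satisfies (\ref{e:side}) for every $e$-critical $x$ with $x_1=p$.
If $p\in A$ or $x\in E^\circ$, then the two factors in (\ref{e:side}) are equal, and they are non-zero because $\varphi(x)\notin\delta_r$.
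In the remaining case $x_1\notin A$ and $x_i\in A$ for some $i\ge2$.
Then $\varphi_2(x)=\varphi_i(x)\in\partial B^d$, while $\varphi_1(x)\in\Int B^d$ by (G1).
These two points differ only in the $e$-coordinate, so $e\cdot\varphi_2(x)=\pm1$.
By (G1), both $h_p(p)$ and $e\cdot\varphi_1(x)$ lie in $(-1,1)$.
This proves the claim.

The $e$-critical points $x$ at which $h_p$ violates (\ref{e:side}) form a compact set.
By the claim, the projection of this set to the first factor misses an open neighborhood $U_p$ of $p$.
For $p\notin A$ choose $U_p$ disjoint from $A$.
Take a Lipschitz partition of unity $\{\mu_p\}$ subordinate to a finite subcover of $\{U_p\}$, and put $h:=\sum\mu_ph_p$.
Then $h$ is tame and $h=e\cdot f$ on $A$.
For an $e$-critical $x$ the number $h(x_1)$ is a convex combination of numbers $h_p(x_1)$ satisfying (\ref{e:side}).
Hence it satisfies (\ref{e:side}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
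{\it Preliminaries.}
We first make $f$ and the given formal map $\psi$ tame, by the classical infimal convolution.
Let $Y\subset X$ be compact subsets of a Euclidean space, $u:X\to[-1,1]$ a map, and $\varepsilon>0$.
Put $u_\varepsilon:=u$ on $Y$, and
$$u_\varepsilon(x):=\min_{z\in X}\left(u(z)+\frac{|x-z|}{\varepsilon\rho_Y(x)}\right)\quad\text{for }x\in X-Y.$$
This function is locally Lipschitz on $X-Y$.
A minimizing point $z$ satisfies $u(z)\le u_\varepsilon(x)\le u(x)$ and $|x-z|\le2\varepsilon\rho_Y(x)$.
Hence $u_\varepsilon$ is a continuous function $X\to[-1,1]$, and $u_\varepsilon\to u$ uniformly as $\varepsilon\to0$.

Apply this to the coordinates of $f$ with $(X,Y)=(K,A)$, and to the entries of $\psi$ with $(X,Y)=(E,E-E^\circ)$.
This does not change $f|_A$ or $\psi|_{E-E^\circ}$.
The new $\psi$ is equivariant because $\Sigma_r$ acts on the pair $(E,E^\circ)$ by isometries.
It misses $\delta_r$ for small $\varepsilon$.
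So we may assume that $f$ and $\psi$ are tame.

\smallskip
{\it Changing one coordinate near one vertex.}
Call $\psi$ {\bf $e$-genuine at $p\in K$} if $e\cdot\psi_1(x)$ is the same for all $x\in E$ with $x_1=p$.
For a vertex $v$ of $K$ let $\beta_v:K\to[0,1]$ be its barycentric coordinate, and put
$$\lambda_v:=\min\{1,(k+1)\beta_v\}.$$
Given $v$ and $e$, take $\varphi$ from the General Position Lemma \ref{l:gp}, and then $h$ from the Selection Lemma \ref{l:sel}.
Define
\begin{equation}\label{e:step}
\psi'_i(x):=\varphi_i(x)+\lambda_v(x_i)\,\bigl(h(x_i)-e\cdot\varphi_i(x)\bigr)\,e.
\end{equation}
Thus the $e$-coordinate of $\varphi_i(x)$ is replaced by its convex combination with $h(x_i)$, and the other coordinates are kept.
So $\psi'$ is a tame equivariant map $E\to B^{d\times r}$, and $\psi'_i(x)=fx_i$ whenever $x_i\in A$.

Suppose that $\psi'(x)\in\delta_r$.
The points $x_1,\ldots,x_r$ lie in pairwise disjoint simplices, at most one of which contains $v$.
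So by equivariance we may assume that $\lambda_v(x_i)=0$ for all $i\ge2$.
Then $\varphi_2(x)=\ldots=\varphi_r(x)=\psi'_1(x)$.
Hence $x$ is $e$-critical for $\varphi$, and $e\cdot\varphi_2(x)$ is a convex combination of $e\cdot\varphi_1(x)$ and $h(x_1)$.
This contradicts (\ref{e:side}).

Therefore $\psi'$ is a tame formal map.
It is $e$-genuine at every $p$ with $\lambda_v(p)=1$.
In both (\ref{e:mix}) and (\ref{e:step}), each new entry of the first column is determined by $x_1$ and the corresponding old entry.
So for any basis vector $e'$, if $\psi$ is $e'$-genuine at a point, then so is $\psi'$.

\smallskip
{\it Completion.}
Perform the above change successively for all pairs $(v,e)$.
Every $p\in K$ has a barycentric coordinate at least $1/(k+1)$, so $\lambda_v(p)=1$ for some $v$.
Hence the resulting formal map $\psi$ is $e$-genuine at $p$ for all $e$ and $p$.
That is, $\psi_1(x)=\widehat fx_1$ for some function $\widehat f:\pr_1E\to B^d$, where $\pr_1x:=x_1$.
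This function is continuous because $E$ is compact, so that $E\to\pr_1E$ is a quotient map.
It agrees with $f$ on $A\cap\pr_1E$.
By the Tietze theorem it extends to a map $\widehat f:K\to B^d$ equal to $f$ on $A$.
By equivariance $\widehat f^r|_E=\psi$, so $\widehat f^rE$ misses $\delta_r$.
Then $\overline f:=(1-\varepsilon\rho_A)\widehat f$ is as required for small $\varepsilon>0$.
\end{proof}

\section{Proof of the General Position Lemma}\label{s:gp}

{\it A family of perturbations.}
Put $\lambda:=\varepsilon\rho_A$, where $\varepsilon\in(0,1)$ is so small that the map $\varphi$ of (\ref{e:mix}) misses $\delta_r$ for every $g:K\to B^d$.
Let $P$ be the vector space of polynomial maps $\R^m\to\R^d$ of degree at most $2r$.
Formula (\ref{e:mix}) defines a map $\varphi:E\to\R^{d\times r}$ for each $g\in P$.
Those $g\in P$ for which $gK\subset\Int B^d$ form a non-empty open set.
For such $g$ the map $\varphi$ is a tame formal map satisfying (G1).
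So it suffices to prove that (G2) holds for almost every $g\in P$.

\smallskip
{\it The equations.}
Take $x,x'\in E^\circ$ with $x_1=x_1'$.
Let $s\in\{0,\ldots,r-1\}$ be the number of those points $x_l'$ which are not among $x_1,\ldots,x_r$.
Thus $s=0$ means that $x'$ is a permutation of $x$.
Appending these $s$ points to $x$, we obtain a tuple
$$z=(z_1,\ldots,z_{r+s})\in E\times K^s$$
of distinct points of $K-A$.
The {\it type} of $(x,x')$ consists of $s$ and of the positions of $x_1',\ldots,x_r'$ in $z$.
There are finitely many types.
Fix one of them, and let $Z\subset E\times K^s$ be the set of tuples obtained from all pairs of this type.
Then $z\in Z$ determines $x$ and $x'$.

Suppose that for some $g\in P$ both $x$ and $x'$ are $e$-critical for $\varphi$, with numbers $t$ and $t'$ in (\ref{e:crit}).
Since $\lambda>0$ on $K-A$, we can solve (\ref{e:crit}) for $g(x_i)$, $i\ge2$:
$$g(x_i)=\frac{(1-\lambda(x_1))\psi_1(x)+\lambda(x_1)g(x_1)+te-(1-\lambda(x_i))\psi_i(x)}{\lambda(x_i)}.$$
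The same formula holds for $x'$ and $t'$.
So $g(z_1),\ldots,g(z_{r+s})$ are expressed by locally Lipschitz functions of $z$, $g(z_1)$, $t$ and $t'$.

If $s<r-1$, then the parameter $t'$ is redundant.
Indeed, in this case $x_i=x'_l$ for some $i,l\ge2$, and
$$(t'-t)e=\bigl(\varphi_l(x')-\varphi_i(x)\bigr)-\bigl(\varphi_1(x')-\varphi_1(x)\bigr).$$
In each bracket the terms containing $g$ cancel.
Hence $t'-t$ is a locally Lipschitz function of $z$.

Put $b_s:=1$ for $s<r-1$, and $b_{r-1}:=2$.
We have constructed a locally Lipschitz map $F:Z\times\R^{d+b_s}\to(\R^d)^{r+s}$, independent of $g$, with the following property.
If $\varphi$ has a pair of $e$-critical points of the fixed type, then
\begin{equation}\label{e:bad}
\ev_zg:=\bigl(g(z_1),\ldots,g(z_{r+s})\bigr)=F(z,y)\quad\text{for some }(z,y)\in Z\times\R^{d+b_s}.
\end{equation}

\smallskip
{\it Counting parameters.}
Put $D(s):=(r+s-1)d-n-sk$.
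Let us prove that

\smallskip
$(*)$ \ {\it if $D(s)>b_s$, then the set of $g\in P$ satisfying (\ref{e:bad}) has measure zero.}

\smallskip
Take $z^0\in Z$.
It consists of fewer than $2r$ distinct points, so the linear map $\ev_{z^0}:P\to(\R^d)^{r+s}$ is onto by Lagrange interpolation.
Write $P=P'\oplus P''$ so that $\ev_{z^0}|_{P'}$ is an isomorphism.
Then $\ev_z|_{P'}$ is an isomorphism for all $z$ in a neighborhood $U$ of $z^0$ in $Z$.
If (\ref{e:bad}) holds with $z\in U$, and $g''$ is the $P''$-component of $g$, then
$$g=g''+(\ev_z|_{P'})^{-1}\bigl(F(z,y)-\ev_zg''\bigr).$$
So all such $g$ lie in a locally Lipschitz image of $U\times\R^{d+b_s}\times P''$.
Since $U\subset E\times K^s$, this product is contained in finitely many affine spaces of dimension at most
$$(n+sk)+(d+b_s)+\bigl(\dim P-(r+s)d\bigr)=\dim P+b_s-D(s)<\dim P.$$
Hence the image has measure zero.
Countably many neighborhoods $U$ cover $Z$, and $(*)$ follows.

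\smallskip
{\it Checking the inequality.}
We have
$$D(1)=rd-n-k\ge c_r=b_1+1\ge2\qquad\text{and}\qquad D(s+1)=D(s)+d-k.$$

Suppose that $d>k$.
Then $D(1)>b_1$, and $D(s)\ge3>b_s$ for $s\ge2$.
So by $(*)$, for almost every $g$ there is no pair of $e$-critical points with $s\ge1$.
This is (G2).

Suppose that $d\le k$.
Then $D(0)\ge D(1)\ge2>b_0$.
Apply $(*)$ to the type of the pairs $(x,x)$.
We see that for almost every $g$ there are no $e$-critical points in $E^\circ$ at all.
So (G2) holds again. \qed

\end{document}
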